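\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbH}{\mathbb H}
\newcommand{\calO}{\mathcal O}
\newcommand{\calH}{\mathcal H}
\newcommand{\calL}{\mathcal L}
\newcommand{\calE}{\mathcal E}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\db}{\bar\partial}
\newcommand{\bs}{\backslash}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{The hybrid trace formula without Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kelmer extended Selberg's trace formula for hybrid Maass-modular forms to non-uniform irreducible lattices in $\PSL_2(\R)^n$. We give a direct proof that uses neither Eisenstein series nor weighted orbital integrals. It shows that for odd $n$ the formula needs one more term, a special value of an $L$-series of Shimizu type. We exhibit a Hilbert modular group for which this term is not zero.
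\end{abstract}
\maketitle

\section*{Introduction}
For a lattice in $\PSL_2(\R)$, the Selberg trace formula \cite{Selberg} relates the Laplace spectrum to the hyperbolic conjugacy classes, and so controls the Selberg zeta function. In lectures given in 1995 (see the account in \cite{Kelmer}), Selberg found an analogue for a uniform irreducible lattice $\Gamma\subset G=\PSL_2(\R)^n$, $n\ge2$. It controls a family of partial zeta functions and concerns the following classes and forms.

An element $\gamma\in\Gamma$ is \emph{elliptic-hyperbolic} if $\gamma_j$ is a rotation for $j<n$ and $\gamma_n$ is hyperbolic. We write $e^{i\theta_{\gamma,j}}$ for the derivative of a rotation $\gamma_j$ at its fixed point in the upper half plane $\bbH$, and $\ell_\gamma$ for the translation length of $\gamma_n$. The primitive element of which $\gamma$ is a positive power is $\gamma_0$, and $\Gamma_{\rm eh}$ is the set of elliptic-hyperbolic classes.

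For $m\in(\Z\setminus\{0\})^{n-1}$, let $M_m(\Gamma)$ be the space of functions $\varphi$ on $\bbH^n$, square integrable on $X=\Gamma\bs\bbH^n$, such that
\begin{gather*}
\varphi(\gamma z)=\prod_{j<n}\Big(\frac{c_jz_j+d_j}{c_j\bar z_j+d_j}\Big)^{m_j}\varphi(z)\qquad(\gamma\in\Gamma),\\
\big(y_j^2(\partial_{x_j}^2+\partial_{y_j}^2)-2im_jy_j\partial_{x_j}+|m_j|(1-|m_j|)\big)\varphi=0\qquad(j<n).
\end{gather*}
Here $(c_j,d_j)$ is the bottom row of $\gamma_j$. As we shall see, the positive Laplacian in $z_n$ has discrete spectrum on this space. Denote its eigenvalues by $\frac14+r_{k,m}^2$, and put
\[
|m|^*=\prod_{j<n}(2|m_j|-1),\qquad
H_m(\theta)=\prod_{j<n}\frac{e^{im_j\theta_j}}{1-e^{i\sgn(m_j)\theta_j}}.
\]

The uniform case is developed and applied in \cite{KS,Holonomy}. The non-uniform case was treated by Kelmer \cite{Kelmer} and, for real quadratic fields of class number one, by Gon \cite{Gon}. Both take differences of full trace formulas in neighboring weights. Following Efrat \cite{Efrat}, they use the continuation of the Eisenstein series, the scattering matrix, the Maass--Selberg relations, and the weighted orbital integrals of parabolic and hyperbolic-parabolic elements. Almost all of this cancels at the end. Our purpose is to give a proof in which it never appears.

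Move a cusp $\xi$ to $\infty$ by an element of $G$. Its stabilizer then consists of maps $z\mapsto\lambda z+\alpha$. Let $\calO$ be its lattice of translations, $v_\xi$ the covolume of $\calO$, and $\Lambda$ the group of multipliers $\lambda$. For $n=2$ the regulator $R_\xi>0$ is defined by $\Lambda=\langle(e^{2R_\xi},e^{-2R_\xi})\rangle$. Set
\[
L_\xi(s)=\sum_{\alpha\in(\calO\setminus\{0\})/\Lambda}\frac{\sgn(\alpha_1\cdots\alpha_{n-1})}{|\alpha_1\cdots\alpha_n|^s},\qquad
c_\Gamma=\frac12\Big(\frac{i}{2\pi}\Big)^{n-1}\sum_\xi v_\xi L_\xi(1).
\]
Sums over $\xi$ run over inequivalent cusps, and $L_\xi(1)$ is the limit as $s\downarrow1$, whose existence is part of the proof. The substitution $\alpha\mapsto-\alpha$ shows that $c_\Gamma=0$ for even $n$. With $\hat h(u)=\frac1{2\pi}\int_\R h(r)e^{-iru}dr$, define
\[
\calE_m(h)=\begin{cases}
\displaystyle-\sum_\xi R_\xi\sum_{q\in\Z}\hat h(2qR_\xi)\,e^{-|q|R_\xi(2|m|-1)},& n=2,\\[3mm]
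\sgn(m_1\cdots m_{n-1})\,c_\Gamma\,\hat h(0),& n>2.
\end{cases}
\]

\begin{thm}\label{t:intro}
Let $\Gamma\subset G$ be a torsion free non-uniform irreducible lattice, and let $\hat h\in C_c^\infty(\R)$ be even. Then
\begin{multline*}
\sum_kh(r_{k,m})-(-1)^n\mathbf 1_{|m|^*=1}\,h(\tfrac i2)
=\frac{|m|^*\vol(X)}{(4\pi)^n}\int_\R h(r)r\tanh(\pi r)\,dr\\
+\sum_{\{\gamma\}\in\Gamma_{\rm eh}}\frac{\ell_{\gamma_0}\hat h(\ell_\gamma)}{2\sinh(\ell_\gamma/2)}H_m(\theta_\gamma)+\calE_m(h).
\end{multline*}
\end{thm}

Theorem \ref{t:main} below allows torsion and the full class of test functions considered in \cite{Kelmer}.

\begin{rem}
For even $n$, Theorem \ref{t:main} is exactly \cite[Theorem 3]{Kelmer}. For $n=2$, averaging Theorem \ref{t:intro} over $\pm m$ gives \cite[Theorem 1]{Kelmer}, since $M_{-m}=\overline{M_m}$ and $H_m+H_{-m}=-\sum_{|k|<|m|}e^{ik\theta}$.

For odd $n$, \cite[Theorem 3]{Kelmer} is stated without the term $\calE_m$, and \emph{in that form it is false in general}. It holds precisely when $c_\Gamma=0$, and Section \ref{s:example} gives a lattice with $c_\Gamma\ne0$. The extra term cancels in the sum over the signs of the $m_j$, so the formula used there for the partial zeta functions is unaffected.
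\end{rem}

The proof views $M_m(\Gamma)$ as the harmonic space in degree zero of the $\db$-complex in the variables $z_1,\dots,z_{n-1}$. The spectral side is then the supertrace of any trace class chain map that acts correctly on harmonic forms. A cut-off Cauchy kernel gives a chain map $F$ with the correct action, but $F$ is not of trace class, because of the constant terms at the cusps. On constant terms, integration in $y_1$ from $\infty$ is a contracting homotopy. So they can be removed by subtracting a null-homotopic map. The cost is a single commutator with a cutoff function, and this commutator gives the sum over $q$ in $\calE_m$.

\begin{rem}
Computing a Lefschetz number from a parametrix is the method of Atiyah and Bott \cite{AB}; see also \cite{Toledo}, and \cite{AK} for leafwise complexes. Evaluating elliptic terms as residues goes back to Eichler \cite{Eichler}. Commutators with a cutoff are a familiar source of boundary terms \cite{Melrose}, and the decay estimate in Proposition \ref{p:spectral} is the usual one from the theory of cusp forms. Index and Lefschetz formulas for quotients with cusps are studied in \cite{BM,Muller,Stern}. With the character $\sgn(\alpha_1\cdots\alpha_n)$, the series $L_\xi$ occurs in Shimizu's dimension formula \cite{Shimizu}.
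\end{rem}

\section{Notation and preliminaries}
Operations on vectors are coordinatewise, and $N(y)=|y_1\cdots y_n|$. We write $\mu$ for the hyperbolic measure and $d(z,w)=\sum_jd(z_j,w_j)$ for the distance on $\bbH^n$. The map $z\mapsto\lambda z+\alpha$ is denoted $g_{\lambda,\alpha}$. Let $\PW$ be the space of $h$ for which $\hat h\in C_c^\infty(\R)$ is even.

\subsection{Cusps}
Let $\Gamma$ be a non-uniform irreducible lattice. We use the following standard facts (see \cite{Shimizu} and Chapter I of \cite{Efrat,Freitag}).

For each factor $G_j$ of $G$, the set $\Gamma G_j$ is dense in $G$. No component of an element $\gamma\neq1$ is trivial. If one component is parabolic then all are, and the fixed points of such elements are the cusps. There are finitely many cusps modulo $\Gamma$. At each of them $\calO$ is a lattice in $\R^n$, and $\log\Lambda$ is a lattice in the hyperplane $\sum t_j=0$. Choose coordinates compatibly at equivalent cusps. Then for some $Y_0\ge1$ the regions $\{N(y)>Y_0\}$ attached to the different cusps are disjoint, and their complement is compact modulo $\Gamma$.

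Let the height $Y(z)$ be $N(y)$ in these regions and $Y_0$ elsewhere. Three consequences will be used.
\begin{enumerate}
\item[(a)] Since $|\log Y(z)-\log Y(w)|\le d(z,w)$, if $d(\gamma z,z)\le c$ and $Y(z)>e^cY_0$ then $\gamma$ fixes the cusp whose region contains $z$.
\item[(b)] Each cusp region has a fundamental domain with $x$ bounded and all $y_j\asymp Y^{1/n}$. Its slabs $e^l\le Y<e^{l+1}$ have bounded diameter and volume $O(e^{-l})$.
\item[(c)] $\#\{\gamma:d(\gamma z,z)\le c\}\lesssim_cY(z)$. Indeed, high in a cusp $\gamma=g_{\lambda,\alpha}$ with $\lambda$ in a finite set, and for each $\lambda$ the vector $\alpha$ lies in a coset of $\calO$ and in a box with sides $O(Y^{1/n})$.
\end{enumerate}

\subsection{Differential forms}
Assume that all $m_j\ge1$. We consider forms $\omega=\sum_I\omega_I\,d\bar z_I$ on $\bbH^n$, where $I\subseteq\{1,\dots,n-1\}$, with the action
\[
(g^*\omega)_I(z)=\omega_I(gz)\prod_{j<n}g_j'(z_j)^{m_j}\prod_{j\in I}\overline{g_j'(z_j)}.
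\]
It commutes with $\db=\sum_{j<n}d\bar z_j\wedge\partial_{\bar z_j}$. Write $y^{m+I}=\prod_{j<n}y_j^{m_j}\prod_{j\in I}y_j$. Let $\calH$ be the Hilbert space of $\Gamma$-invariant forms with
\[\|\omega\|^2=\sum_I\int_X|y^{m+I}\omega_I|^2d\mu<\infty.\]

The lifts $\varphi_I(g)=(g^*\omega)_I(i,\dots,i)$ identify $\calH$ with a sum of weight spaces of $L^2(\Gamma\bs G)$. The weight of $\varphi_I$ in the $j$th factor is $m_j$ if $j\notin I$ and $j<n$, is $m_j-1$ if $j\in I$, and is $0$ if $j=n$. By a \emph{derivative} $D\omega$ we mean a left invariant differential operator applied to the lifts. We call $\omega$ a \emph{smooth vector} if it is smooth and all its derivatives are in $L^2$.

Let $\calL_j^\pm=\frac14\left(\begin{smallmatrix}\mp i&1\\1&\pm i\end{smallmatrix}\right)$ be the ladder operators of $G_j$, and $\Omega_j$ its Casimir operator. On functions of weight $k$ in that factor (see \cite{Lang}),
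\begin{equation}\label{e:ladder}
-4\calL_j^+\calL_j^-=k(k-1)-\Omega_j,\qquad-4\calL_j^-\calL_j^+=k(k+1)-\Omega_j.
\end{equation}
On lifts, $\db=\sum d\bar z_j\wedge\calL_j^-$ and $\db^*=-\sum\iota_j\calL_j^+$, where $\iota_j$ removes $d\bar z_j$ with the usual sign. Different factors commute, so in every degree
\[
\square=\db\db^*+\db^*\db=\tfrac14\sum_{j<n}\big(m_j(m_j-1)-\Omega_j\big).
\]
A symmetric central element of the enveloping algebra is essentially self-adjoint on the smooth vectors of $L^2(\Gamma\bs G)$ \cite{NS}. The spectral projections of $\square$ therefore commute with $G$, preserve smooth vectors, and commute with $\db$ and $\db^*$. Let $\Pi$ be the projection of $\calH$ onto $\ker\square$.

\begin{lem}\label{l:harmonic}
In degree zero $\ker\square$ is $M_m(\Gamma)$, via $\omega\mapsto y^m\omega$. In positive degree it is zero, unless $m=(1,\dots,1)$, when it is spanned by $\omega_0=\bigwedge_{j<n}y_j^{-2}d\bar z_j$.
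\end{lem}
\begin{proof}
By density it suffices to consider smooth vectors. For these, $\square\omega=0$ means that $\calL_j^-\varphi_I=0$ for $j\notin I$, $j<n$, and $\calL_j^+\varphi_I=0$ for $j\in I$. By \eqref{e:ladder}, for $I=\emptyset$ these are the equations defining $M_m(\Gamma)$. If $j\in I$, then \eqref{e:ladder} gives
\[0=\|\calL_j^+\varphi_I\|^2=\|\calL_j^-\varphi_I\|^2+\tfrac12(m_j-1)\|\varphi_I\|^2.\]
So a nonzero $\varphi_I$ is $G_j$-invariant, hence constant. All its weights are then zero, which leaves only $\omega_0$.
\end{proof}

\subsection{Supertraces}
For a trace class operator $A$ on $\calH$ that preserves degrees, $\str A$ is the alternating sum of its traces in the various degrees.

\begin{lem}\label{l:hopf}
Suppose in addition that $A$ preserves smooth vectors and commutes with $\db$ on them. Then $\str A=\str\Pi A\Pi$.
\end{lem}
\begin{proof}
Let $E$ be the spectral projection of $\square$ for $[\epsilon,\epsilon^{-1}]$. On $E\calH$ the operators $\db$ and $W=\db^*\square^{-1}$ are bounded and odd, $\db W+W\db=1$, and $A'=EAE$ commutes with $\db$. Hence
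\[\str A'=\str(\db A'W)+\str(A'W\db)=0.\]
As $\epsilon\to0$, $E$ tends strongly to $1-\Pi$.
\end{proof}

We shall also use that if a trace class operator has a continuous kernel, then the kernel is integrable on the diagonal and its integral is the trace \cite{Brislawn}.

\section{Point pair invariants}
In this section $z,w\in\bbH$ and $m\ge1$ is an integer.

\subsection{Weight zero}
We quote the classical Selberg transform \cite[Chapter 1]{Hejhal}. For $h\in\PW$ there is a smooth function $k(z,w)$ of $d(z,w)$, vanishing for large distances, whose integral operator is $h(r)$ when the Laplacian is written as $\frac14+r^2$. It satisfies
\begin{align}
k(z,z)&=\frac1{4\pi}\int_\R h(r)r\tanh(\pi r)\,dr,\label{e:k1}\\
\int_\R k(iy+\alpha,iy')\,d\alpha&=\sqrt{yy'}\,\hat h(\log(y/y')),\label{e:k2}\\
\int_\bbH k(gz,z)\,d\mu(z)&=I_h(\theta):=\frac12\int_\R\frac{\hat h(u)\cosh(u/2)}{\cosh u-\cos\theta}\,du,\label{e:k3}
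\end{align}
where $g$ is a rotation by $\theta$.

\subsection{The Cauchy kernel}
Put
\[J=\frac{w-\bar w}{z-\bar w},\qquad\rho=\Big|\frac{z-w}{z-\bar w}\Big|^2=\tanh^2\frac{d(z,w)}2.\]
Fix $\chi\in C_c^\infty([0,1))$ with $\chi(0)=1$. For $0<\delta\le\frac12$ let $\chi_\delta(\rho)=\chi(\rho/\delta^2)$ and
\[\sigma(z,w)=\frac{\chi_\delta(\rho)J^{2m-1}}{\pi(z-w)}.\]
With $y'=\Im w$, the quotients of $\partial_{\bar w}J$, $\partial_{\bar w}\rho$, $\partial_{\bar z}\rho$ by $(z-w)/4y'^2$ are $J^2$, $-(1-\rho)J$, $J\bar J^2$. So off the diagonal
\begin{equation}\label{e:f}
\begin{aligned}
f_0&:=y'^2\partial_{\bar w}\sigma=\tfrac1{4\pi}J^{2m}\big((2m-1)\chi_\delta(\rho)-(1-\rho)\chi_\delta'(\rho)\big),\\
f_1&:=-y'^2\partial_{\bar z}\sigma=-\tfrac1{4\pi}J^{2m}\bar J^2\chi_\delta'(\rho).
\end{aligned}
\end{equation}
These kernels extend smoothly to the diagonal and are supported where $d(z,w)=O(\delta)$. Let $T$ act on functions by the kernel $f_0$ and on $(0,1)$-forms by the kernel $f_1$, both with respect to $\mu$.

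\begin{lem}\label{l:T}
The operator $T$ commutes with $\PSL_2(\R)$ and with $\db$. It fixes holomorphic functions and, if $m=1$, the form $y^{-2}d\bar z$.
\end{lem}
\begin{proof}
Equivariance follows from $J(gz,gw)^2=J(z,w)^2g'(w)/g'(z)$. Let $S(\eta\,d\bar z)=\int\sigma(z,w)\eta(w)\,dx'dy'$. Since $\partial_{\bar z}\frac1{\pi z}$ is the Dirac mass, \eqref{e:f} says that $1-T=\db S+S\db$. Thus $T$ commutes with $\db$ and fixes holomorphic functions. Finally $y'^{-2}|J|^4=y^{-2}(1-\rho)^2$, and $d\mu=4\pi(1-\rho)^{-2}d\rho$ on functions of $\rho$. So for $m=1$ we get $\int f_1y'^{-2}d\mu=-y^{-2}\int_0^1\chi_\delta'=y^{-2}$.
\end{proof}

\subsection{Orbital integrals}
The local supertrace of $g^*T$ is
\[\tau(g,z)=g'(z)^m\big(f_0(gz,z)-\overline{g'(z)}f_1(gz,z)\big).\]
It satisfies $\tau(g_1^{-1}gg_1,z)=\tau(g,g_1z)$. By the chain rule,
\begin{equation}\label{e:exact}
\tau(g,z)=y^2\partial_{\bar z}\big(g'(z)^m\sigma(gz,z)\big)\qquad(gz\ne z).
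\end{equation}

\begin{lem}\label{l:orbital}
\leavevmode
\begin{enumerate}
\item[(i)] $\tau(1,z)=(2m-1)/4\pi$.
\item[(ii)] If $g$ is a rotation by $\theta$, then $\int_\bbH\tau(g,z)\,d\mu=e^{im\theta}/(1-e^{i\theta})$.
\item[(iii)] $\int_\R\tau(g_{\lambda,\alpha},z)\,d\alpha=0$ for all $\lambda>0$ and $z\in\bbH$.
\item[(iv)] $\tau(g_{1,\alpha},z)=p_\delta(\alpha/y)$ for a function $p_\delta$ of integral zero. As $\delta\to0$, $\delta p_\delta(\delta x)$ converges in $C_c^\infty(\R)$ to an odd function $p$, independent of $m$, with $\int_0^\infty p=i/2\pi$.
\item[(v)] As $\delta\to0$, $b_\delta(\lambda)=\int_{y>\lambda}f_1(z,i)\,dx\,dy$ tends to $1$, $\frac12$ or $0$ according as $\lambda<1$, $\lambda=1$ or $\lambda>1$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is read off from \eqref{e:f}.

In (ii), $g'(z)^m\sigma(gz,z)$ has compact support, so its distributional $\bar z$-derivative has total mass zero. By \eqref{e:exact} this derivative is $y^{-2}\tau$ plus a point mass $e^{im\theta}/(e^{i\theta}-1)$ at the fixed point.

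For (iii), note that $\sigma(az+b,aw+b)=a^{-1}\sigma(z,w)$ for $a>0$ and $b\in\R$. If $\lambda\ne1$, it follows that $\int\sigma(\lambda z+\alpha,z)\,d\alpha$ does not depend on $z$, and we apply \eqref{e:exact}. The case $\lambda=1$ follows by continuity.

For (iv), we have $\sigma(z+\alpha,z)=u(\alpha/y)/\pi\alpha$ with
\[u(x)=\chi_\delta\Big(\frac{x^2}{x^2+4}\Big)\Big(1-\frac{ix}2\Big)^{1-2m}.\]
So $p_\delta=u'/2\pi i$ by \eqref{e:exact}, and $u(\delta x)\to\chi(x^2/4)$ in $C_c^\infty(\R)$.

For (v), $\delta^2f_1(i+\delta\zeta,i)$ converges uniformly, with bounded support, to $-\chi'(|\zeta|^2/4)/4\pi$. This is a radial function of integral one.
\end{proof}

\section{The hybrid trace formula}
Let $\Gamma_{\rm e}$ be the set of conjugacy classes all of whose components are elliptic; it is finite by (a). For $\{\gamma\}\in\Gamma_{\rm e}$, let $M_\gamma$ be the order of the centralizer $\Gamma_\gamma$.

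\begin{thm}\label{t:main}
Let $n\ge2$, let $\Gamma\subset G$ be a non-uniform irreducible lattice, and let $m\in(\Z\setminus\{0\})^{n-1}$. Suppose that, for some $a>0$, the function $h$ is even, holomorphic and $O((1+|r|)^{-2-a})$ in the strip $|\Im r|<\frac12+a$. Then, with all sums absolutely convergent,
\begin{multline*}
\sum_kh(r_{k,m})-(-1)^n\mathbf 1_{|m|^*=1}\,h(\tfrac i2)
=\frac{|m|^*\vol(X)}{(4\pi)^n}\int_\R h(r)r\tanh(\pi r)\,dr\\
+\sum_{\{\gamma\}\in\Gamma_{\rm eh}}\frac{\ell_{\gamma_0}\hat h(\ell_\gamma)}{2\sinh(\ell_\gamma/2)}H_m(\theta_\gamma)
+\sum_{\{\gamma\}\in\Gamma_{\rm e}}\frac{I_h(\theta_{\gamma,n})}{M_\gamma}H_m(\theta_\gamma)+\calE_m(h).
\end{multline*}
\end{thm}

In the notation of \cite{Kelmer}, $I_h(\theta)=\tilde h(\theta,0)/\sin(\theta/2)$.

Conjugating $\Gamma$ by $z_j\mapsto-\bar z_j$, for some $j<n$, reverses the signs of $m_j$, $\theta_{\gamma,j}$ and $\alpha_j$, and preserves the form of the identity. So we assume that all $m_j\ge1$. Until Section \ref{s:end} we also assume that $h\in\PW$.

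\subsection{The truncated operator}
Let $F$ be the operator on $\calH$ that applies $T$, with weight $m_j$, in each variable $z_j$ with $j<n$, and applies the kernel $k$ in $z_n$. It commutes with $\db$. On $\omega_I$ it has a kernel $f_I(z,w)$, the product of $k$, of $f_1$ for $j\in I$, and of $f_0$ for the other $j<n$. Fix $c$ such that these kernels vanish for $d(z,w)>c$, for all $\delta$. On lifts, $F$ is a convolution by functions in $C_c^\infty(G)$. So (c) and Cauchy--Schwarz give
\begin{equation}\label{e:growth}
|DF\omega|\lesssim_DY^{1/2}\|\omega\|
\end{equation}
for every derivative $D$. Implied constants in this subsection may depend on $\delta$.

In the coordinates of a cusp, let $P\omega=v_\xi^{-1}\int_{\R^n/\calO}\omega(z+\alpha)\,d\alpha$ be the constant term. For forms $\eta$ depending only on $y$, put
\[Q\eta=2i\,\iota_1\int_{y_1}^\infty\eta(t,y_2,\dots,y_n)\,dt,\]
where $\iota_1$ is applied before integrating. Both $P$ and $Q$ commute with the stabilizer of the cusp. Take $\eta=PF\omega$. By \eqref{e:growth}, as $y_1\to\infty$ the coefficients $\eta_I$ and their derivatives in $y_2,\dots,y_n$ are locally uniformly $O(y_1^{1/2-m_1})$ if $1\notin I$, and $O(y_1^{-1/2-m_1})$ if $1\in I$. The former tend to zero and the latter are integrable. Since $\partial_{\bar z_j}=\frac i2\partial_{y_j}$ on such forms, the fundamental theorem of calculus gives
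\begin{equation}\label{e:poincare}
(\db Q+Q\db)PF\omega=PF\omega.
\end{equation}

Let $\psi$ be a smooth function of $Y$, equal to $0$ for $Y\le e^{c+1}Y_0$ and to $1$ for large $Y$. Define
\[B=\psi\,QPF,\qquad C=\db\psi\wedge QPF,\qquad A=F-\psi PF-C,\]
using in each cusp region the operators $P$ and $Q$ of that cusp. By \eqref{e:poincare}, on smooth vectors
\begin{equation}\label{e:homotopy}
A=F-\db B-B\db.
\end{equation}

\begin{prop}\label{p:spectral}
The operator $A$ is of trace class, and
\[\str A=\sum_kh(r_{k,m})-(-1)^n\mathbf 1_{|m|^*=1}\,h(\tfrac i2).\]
\end{prop}
\begin{proof}
We first show that $|DA\omega|\lesssim_DY^{-1}\|\omega\|$ for every $D$. On compact sets this follows from \eqref{e:growth}. High in a cusp, $DA\omega=(1-P)DF\omega$. A function of mean zero on $\R^n/\calO$ is bounded by a constant times the supremum of its derivatives of order $2n$. On the domain in (b), each $\partial_{x_j}$ is $O(Y^{-1/n})$ times an invariant derivative. So \eqref{e:growth} gives the bound $Y^{1/2-2}\|\omega\|$.

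Cut $X$ into a compact piece and the slabs $X_l$ of (b). Each slab lies in a translate of one fixed ball $U\subset\bbH^n$. Thus $\mathbf 1_{X_l}A$ factors as a map of norm $O(e^{-l})$ into the Sobolev space $H^{2n+1}(U)$, followed by the embedding into $L^2(U)$ and a restriction. The embedding is of trace class, since $\dim U=2n$. Treating the compact piece in the same way and summing over $l$, we see that $A$ is of trace class.

The same estimate shows that $A\omega$ is always a smooth vector, and $A$ commutes with $\db$ by \eqref{e:homotopy}. So $\str A=\str\Pi A\Pi$ by Lemma \ref{l:hopf}. If $\omega$ is a smooth harmonic vector of degree zero, then $B\omega=0$ and $\db\omega=0$. Hence $A\omega=F\omega$, and by Lemma \ref{l:T}, $A$ acts on $M_m(\Gamma)$ as $h(r)$. As this operator is of trace class for every $h\in\PW$, the spectrum on $M_m(\Gamma)$ is discrete. In particular $M_m(\Gamma)$ lies in the discrete part of $L^2$, and so is the space used in \cite{Kelmer}.

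If $m=(1,\dots,1)$, then $F\omega_0=h(\frac i2)\omega_0$. The form $B\omega_0$ is a multiple of $\psi\,y_1\iota_1\omega_0$, all of whose derivatives are bounded. Hence $\langle\db B\omega_0,\omega_0\rangle=\langle B\omega_0,\db^*\omega_0\rangle=0$. So $\omega_0$, which has degree $n-1$, contributes $(-1)^{n-1}h(\frac i2)$.
\end{proof}

\subsection{Contribution of the constant terms}
Write $\tau_j$ for $\tau$ in weight $m_j$, and for $\gamma\in G$ put
\[\tau(\gamma,z)=k(\gamma_nz_n,z_n)\prod_{j<n}\tau_j(\gamma_j,z_j).\]

\begin{prop}\label{p:constant}
We have
\[\str A=\int_X\sum_{\gamma\in\Gamma}\tau(\gamma,z)\,d\mu-\mathcal C_\delta,\]
where $\mathcal C_\delta=0$ if $n>2$, and $\lim_{\delta\to0}\mathcal C_\delta=-\calE_m(h)$ if $n=2$.
\end{prop}
\begin{proof}
The operators $F$, $\psi PF$ and $C$ have continuous kernels, so we compute their supertraces pointwise on the diagonal. For $F$ we get $\sum_\gamma\tau(\gamma,z)$. On the support of $\psi$, the kernel of $PF$ on the $I$th component is
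\[\kappa_I(y,y')=\frac1{v_\xi}\sum_{\lambda\in\Lambda}\lambda^{m+I}\int_{\R^n}f_I(i\lambda y+\alpha,iy')\,d\alpha.\]
Thus $\sum_I(-1)^{|I|}\kappa_I(y,y)=v_\xi^{-1}\sum_\lambda\int\tau(g_{\lambda,\alpha},iy)\,d\alpha$, which is zero by Lemma \ref{l:orbital}(iii).

In $C$, only the term $\frac i2\partial_{y_1}\psi\,d\bar z_1$ of $\db\psi$ returns a component $I$ to itself, and only if $1\in I$. The pointwise supertrace of $C$ is therefore
\[-\partial_{y_1}\psi\sum_{I\ni1}(-1)^{|I|}\int_{y_1}^\infty\kappa_I\big((t,y_2,\dots,y_n),y\big)\,dt.\]
Only finitely many $\lambda$ contribute, because $\log\lambda_2,\dots,\log\lambda_n$ must be bounded. If $n>2$, the term of each $\lambda$ contains the factor $\int\tau_2(g_{\lambda_2,\alpha},iy_2)\,d\alpha=0$. If $n=2$, then by \eqref{e:k2} the expression equals
\[\frac{\partial_{y_1}\psi}{v_\xi}\sum_{\lambda\in\Lambda}\lambda_1^my_1^2\,b_\delta(\lambda_1)\cdot y_2\lambda_1^{-1/2}\hat h(\log\lambda_1).\]
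Write $R=R_\xi$, and integrate over the fundamental domain $x\in\R^2/\calO$, $y_1>0$, $1\le y_2<e^{2R}$. Since $\int\partial_{y_1}\psi\,dy_1=1$, we obtain the finite sum
\[2R\sum_{q\in\Z}e^{qR(2m-1)}\,b_\delta(e^{2qR})\,\hat h(2qR).\]
By Lemma \ref{l:orbital}(v), this tends to $R\sum_q\hat h(2qR)e^{-|q|R(2m-1)}$.
\end{proof}

\subsection{Non-parabolic contribution}
At each cusp, the vectors $(\log\lambda_j)_{j<n}$ form a lattice in $\R^{n-1}$, and $d(\lambda_jz_j+\alpha_j,z_j)\ge|\log\lambda_j|$. So for small $\delta$ we have $\tau(\gamma,\cdot)=0$ whenever $\gamma\ne1$ fixes a cusp and is not parabolic. By (a), the non-parabolic $\gamma\neq1$ then contribute finitely many compactly supported terms on a fundamental domain. We may thus unfold them class by class.

The centralizer $G_\gamma$ is a product of rotation groups and diagonal groups. The class of $\gamma$ contributes $\int_{\Gamma_\gamma\bs\bbH^n}\tau(\gamma,z)\,d\mu$, which is $\vol(\Gamma_\gamma\bs G_\gamma)$ times a product of orbital integrals on $\bbH$. For a hyperbolic component $g_{\lambda,0}$, the orbital integral is the integral over the line $\Im z=1$. Conjugation by $z\mapsto z+x$ turns $g_{\lambda,0}$ into $g_{\lambda,(\lambda-1)x}$. So this integral is zero for $j<n$, by Lemma \ref{l:orbital}(iii), and it is $\hat h(\ell_\gamma)/(2\sinh(\ell_\gamma/2))$ for $j=n$, by \eqref{e:k2}.

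Only $\Gamma_{\rm e}$ and $\Gamma_{\rm eh}$ remain. For $\Gamma_{\rm e}$ the volume is $1/M_\gamma$. For $\Gamma_{\rm eh}$, the discrete group $\Gamma_\gamma$ embeds discretely in the last factor, so it is generated by $\gamma_0$ and the volume is $\ell_{\gamma_0}$. Lemma \ref{l:orbital}(i),(ii), with \eqref{e:k1} and \eqref{e:k3}, now gives the following.

\begin{prop}\label{p:regular}
For small $\delta$, the non-parabolic elements, including $1$, contribute to $\int_X\sum_\gamma\tau(\gamma,z)\,d\mu$ the first three terms on the right side of Theorem \ref{t:main}.
\end{prop}

\subsection{Parabolic contribution}
\begin{prop}\label{p:parabolic}
As $\delta\to0$, the contribution of the parabolic elements tends to $c_\Gamma\hat h(0)$.
\end{prop}
\begin{proof}
Fix a cusp $\xi$. For $\Phi\in C_c^\infty(\R^n)$ of integral zero, put
\[\Theta_\Phi(y)=\sum_{\alpha\in\calO\setminus\{0\}}\Phi(\alpha/y),\qquad Z(\Phi)=v_\xi\int_{\R_+^n/\Lambda}\Theta_\Phi(y)\frac{dy}{N(y)^2}.\]
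Choose representatives with all $y_j\asymp N(y)^{1/n}$, and let $\Phi$ be supported in a fixed ball. Then $\Theta_\Phi$ vanishes for small $N(y)$. Elsewhere it is $O(\|\Phi\|_{C^{n+1}})$ by Poisson summation, because the zero frequency is absent. So $Z$ converges absolutely and is continuous in $\Phi$. A change of variables shows that $Z$ is unchanged when $\Phi(x)$ is replaced by $N(t)\Phi(tx)$, for $t\in\R_+^n$.

Each parabolic element fixes exactly one cusp. By unfolding and Lemma \ref{l:orbital}(iv), those fixing a cusp equivalent to $\xi$ contribute $Z(\Phi_\delta)$, where $\Phi_\delta(x)$ is $k(i+x_n,i)$ times the functions $p_\delta(x_j)$ of weights $m_j$. Taking $t=(\delta,\dots,\delta,1)$ gives
\[Z(\Phi_\delta)\longrightarrow Z(\Phi_0),\qquad\Phi_0(x)=p(x_1)\cdots p(x_{n-1})\,k(i+x_n,i).\]
This function is odd in $x_1,\dots,x_{n-1}$ and even in $x_n$. The sum $\sum_{\alpha\ne0}|\Phi_0(\alpha/y)|$ is $O(N(y))$ and vanishes for small $N(y)$. So for $s>1$ we may unfold, and substitute $x_j=|\alpha_j|/y_j$, to get
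\[\int_{\R_+^n/\Lambda}\Theta_{\Phi_0}(y)\frac{dy}{N(y)^{1+s}}=L_\xi(s)\int_{\R_+^n}\Phi_0(x)N(x)^{s-1}dx,\]
with $L_\xi(s)$ absolutely convergent. As $s\downarrow1$, the left side tends to $Z(\Phi_0)/v_\xi$, and the last integral tends to $\frac12(i/2\pi)^{n-1}\hat h(0)$. A choice of $h$ with $\hat h(0)\ne0$ shows that $L_\xi(1)$ exists, and summing over $\xi$ gives the claim.
\end{proof}

\subsection{Conclusion of the proof}\label{s:end}
Combine the four propositions and let $\delta\to0$. Since $c_\Gamma=0$ when $n=2$, this proves Theorem \ref{t:main} for $h\in\PW$, and hence Theorem \ref{t:intro}. Two rough bounds extend it to general $h$.

\begin{lem}\label{l:bounds}
For $t\ge1$,
\[\sum_{\{\gamma\}\in\Gamma_{\rm eh},\ \ell_\gamma\le t}\frac{\ell_{\gamma_0}|H_m(\theta_\gamma)|}{\sinh(\ell_\gamma/2)}\lesssim te^{t/2},\qquad\#\{k:|r_{k,m}|\le t\}\lesssim t^2.\]
\end{lem}
\begin{proof}
Let $\nu(z)$ count the elliptic-hyperbolic $\gamma$ that move each $z_j$, $j<n$, by at most $1$ and move $z_n$ by at most $t+1$. By (c) and a comparison of volumes, $\nu(z)\lesssim e^tY(z)$. These $\gamma$ fix no cusp, so $\nu(z)=0$ for $Y(z)>e^{t+n}Y_0$, by (a). Hence $\int_X\nu\,d\mu\lesssim te^t$, by (b).

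Now unfold this integral. For a rotation by $\theta$ about $w$, we have $\sinh\frac12d(gz,z)=|\sin\frac\theta2|\sinh d(z,w)$. So the points moved by at most $1$ have area $\gtrsim|1-e^{i\theta}|^{-1}$. For $g=g_{e^\ell,0}$ and $z=x+i$, we have $\sinh\frac12d(gz,z)=\sqrt{1+x^2}\sinh\frac\ell2$. So if $\ell\le t$, the admissible $x$ have measure $\gtrsim e^{t/2}/\sinh\frac\ell2$. Thus $\int_X\nu\,d\mu$ is at least a constant times $e^{t/2}$ times the sum in question.

For the second bound, fix $h\in\PW$ that is nonnegative on $\R\cup i\R$ with $h(0)>0$, and apply the trace formula to $h(r/t)$. The identity term is $O(t^2)$ and the other terms are $O(t)$.
\end{proof}

Let $h$ be as in Theorem \ref{t:main}. Choose $\beta\in\PW$ with $\int_\R\beta=1$ and $\beta(0)\ne0$, and put
\[h_\epsilon(r)=\frac{\beta(\epsilon r)}{\beta(0)}\int_\R h(r-\epsilon t)\beta(t)\,dt\qquad(0<\epsilon\le1).\]
Then $h_\epsilon\in\PW$. In the strip $|\Im r|\le\frac12(1+a)$ we have $h_\epsilon\to h$ as $\epsilon\to0$, and $h_\epsilon(r)\lesssim(1+|r|)^{-2-a}$ uniformly. Shifting the contour gives $\hat h_\epsilon(u)\lesssim e^{-(1+a)|u|/2}$ uniformly, and $\hat h_\epsilon\to\hat h$. All $r_{k,m}$ satisfy $|\Im r_{k,m}|\le\frac12$. By Lemma \ref{l:bounds} and dominated convergence, each term of the formula for $h_\epsilon$ tends to the corresponding, absolutely convergent, term for $h$. This proves Theorem \ref{t:main}.\qed

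\section{An example}\label{s:example}
Let $K=\mathbb Q(\vartheta)$ with $\vartheta^3-4\vartheta-1=0$. Order the real embeddings so that $\vartheta$ maps to approximately $(-1.86,-0.25,2.11)$, and let $\Gamma=\PSL_2(\calO_K)$.

\begin{prop}
For this lattice $c_\Gamma\ne0$.
\end{prop}
\begin{proof}
The discriminant of the polynomial is the prime $229$, so $\calO_K=\Z[\vartheta]$. The Minkowski bound is less than $4$, the prime $3$ is inert, and the only ideal of norm $2$ is $(\vartheta+1)$. Hence $K$ has class number one and $\Gamma$ has one cusp. At this cusp $\calO=\calO_K$, $v_\xi=\sqrt{229}$, and $\Lambda$ is the group of squares of units.

Since $\vartheta(\vartheta-2)(\vartheta+2)=1$, the elements $-1$, $\vartheta$, $\vartheta+2$ are units. Their signs are $(-,-,-)$, $(-,-,+)$, $(+,+,+)$. The last is not a square, since the homomorphism $\calO_K\to\mathbb F_7$, $\vartheta\mapsto3$, sends it to $5$. So these three units generate the group $\calO_K^\times/\Lambda$, which has order $8$. It follows that $\sgn(u_1u_2)=1$ for every unit $u$.

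Therefore $(\alpha)\mapsto\sgn(\alpha_1\alpha_2)$ is a nontrivial character $\varepsilon$ of the narrow class group, and $L_\xi(s)=8L(s,\varepsilon)$. The $L$-function of a nontrivial ray class character is finite and nonzero at $s=1$. Hence $c_\Gamma=-\pi^{-2}\sqrt{229}\,L(1,\varepsilon)\neq0$.
\end{proof}

\begin{rem}
The discrepancy with \cite{Kelmer} arises in \S4.6 there, where the kernel at $\alpha/y$ is in effect replaced by its value at $(|\alpha_j|/y_j)_j$. In nonzero weight the kernel is not even in $\alpha_j$, and the product of the odd parts gives $c_\Gamma$. A unipotent term involving $L(1,\varepsilon)$, for a quadratic character $\varepsilon$, is also a feature of the trace formula for $\mathrm{SL}_2$ of Labesse and Langlands \cite{LL}.
\end{rem}

\end{document}
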